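\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,fullpage}

\title{On Tur\'an's Conjecture for the\\ Sensitivity of Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an (1984) conjectured that every non-trivial property of $n$-vertex
graphs has sensitivity at least $n-1$. The best bound known so far is
$\lfloor n/2\rfloor$, due to Karpas (2016). We prove the lower bound
$(2/3-o(1))n$ for all non-trivial graph properties.

We also prove the conjectured bound, up to a factor $1-o(1)$, for every
property whose minimal graphs have maximum degree $o(n)$, provided one of
them has at least $2n^{5/6}$ isolated vertices. The proofs rest on a
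hydra-type order on elimination forests, in which deleting one edge outweighs
adding many copies of the subtree that lost it. The full conjecture remains
open.
\end{abstract}

\section{Introduction}

Sensitivity was introduced by Cook, Dwork and Reischuk \cite{cdr} to prove
lower bounds for parallel computation. Tur\'an \cite{turan} began the study of
how symmetry forces it to be large. He proved that a non-trivial property of
$n$-vertex graphs has sensitivity $\Omega(n)$, and raised two questions.

One was whether invariance under any transitive group forces sensitivity of
order the square root of the number of variables. Chakraborty
\cite{chakraborty} showed that it does not: a cyclically invariant function can
have sensitivity of order the cube root. He asked whether some polynomial lower
bound holds, and whether block sensitivity can be more than quadratic in
sensitivity. Huang's theorem \cite{huang} gives such a lower bound, and a
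superquadratic gap was found recently \cite{openai}.

Tur\'an's other question concerns graph properties themselves.

\medskip\noindent
\textbf{\underline{Conjecture (Tur\'an, 1984)}:} \textit{Every non-trivial
property of $n$-vertex graphs has sensitivity at least $n-1$.}
\medskip

The property of having an isolated vertex shows that this would be best
possible. We do not prove the conjecture. We prove the following two theorems
towards it.

\begin{theorem}\label{thm:main}
Every non-trivial property $f$ of $n$-vertex graphs satisfies
$s(f)\ge \frac23 n-O(n^{5/6})$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $0<\varepsilon<1$ and let $n$ be sufficiently large in terms of
$\varepsilon$. Let $f$ be a property of $n$-vertex graphs that rejects the
empty graph and accepts some graph with at least $2n^{5/6}$ isolated vertices.
If every minimal accepted graph has maximum degree less than
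$\varepsilon^2n/5$, then $s(f)>(1-\varepsilon)n$.
\end{theorem}

In particular, the conjecture holds asymptotically for all properties whose
minimal graphs have $o(n)$ edges.

Here is the idea. Let $xu$ be an edge of a minimal accepted graph. If we can
give $x$ many twins and still have a sensitive edge, then all the pairs joining
$u$ to these twins are sensitive. But the property may change its value when
about half of the vertices have become twins, and this is why the method stops
at $n/2$. To go further we duplicate both ends of the edge, so that the numbers
of copies multiply. We then need a reason why the enlarged graph is rejected
once $xu$ is deleted. We obtain it by choosing the accepted graph to be least
in an order for which this enlarged graph is smaller than the original.

In Section 3 we reduce to properties that ignore small tree components.
Section 4 defines the order, and Section 5 shows that the copies can be added.
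The two theorems are proved in Section 6.

\section{Preliminaries}

\subsection{Definitions}

We identify a graph on a fixed vertex set with its set of edges, and write
$N_G(v)$ for the neighbourhood of $v$. To \textit{flip} a pair of vertices is
to add it to the graph or delete it.

\begin{definition}\rm
A \textit{graph property} is a function $f$ from graphs on a fixed vertex set
to $\{0,1\}$ that takes equal values on isomorphic graphs. It is
\textit{non-trivial} if it is not constant. A graph $G$ is \textit{accepted} if
$f(G)=1$ and \textit{rejected} otherwise. An accepted graph is
\textit{minimal} if all its proper subgraphs are rejected.
\end{definition}

\begin{definition}\rm
A pair of vertices is \textit{sensitive} at $G$ if flipping it changes the
value of $f$. The \textit{sensitivity} $s(f)$ is the largest number of
sensitive pairs at any one graph.
\end{definition}

Negating $f$ does not change $s(f)$, so we always assume that the empty graph
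is rejected. Two facts are used constantly. First, a minimal accepted graph has
at most $s(f)$ edges. Second, if flipping $e$ and flipping $e'$ in $G$ give
isomorphic graphs, then both pairs are sensitive or neither is. So if more than
$s(f)$ pairs give the same graph up to isomorphism, none of them is sensitive.

\begin{definition}\rm
A property is \textit{$k$-stable} if its value never changes when we delete
all edges of a component that is a tree on at most $k$ vertices.
\end{definition}

\begin{definition}\rm
An \textit{elimination forest} of $G$ is a rooted forest on the vertex set of
$G$ such that every edge of $G$ joins a vertex to one of its ancestors.
Ancestors are always proper, and roots count as siblings of one another. The
\textit{height} of a rooted tree is the number of edges on its longest downward
path. When a vertex is \textit{deleted} from a forest, its children take its
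place.
\end{definition}

Deleting vertices preserves the ancestor relation among the remaining ones.

\subsection{Previous Results}

Tur\'an \cite{turan} proved $s(f)\ge\lfloor n/4\rfloor$. Wegener
\cite{wegener} proved the conjecture for monotone properties. For general
properties Sun \cite{sun} obtained $6n/17$, and Karpas \cite{karpas} obtained
$\lfloor n/2\rfloor$ for large $n$. Bipartite graph properties are treated in
\cite{gao} and hypergraph properties in \cite{lisun}.

We use none of these theorems, but we borrow ideas. Building twins out of
isolated vertices, while counting the edges of a minimal graph as further
sensitive pairs, is the method of \cite{karpas}, which continues
\cite{turan,sun}. Lemmas \ref{lem:trees} and \ref{lem:isolated} develop the
treatment of tree components and isolated edges in \cite{karpas}. Elimination
forests come from the theory of tree-depth \cite{nesetril}. The order in
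Section 4 is a finite version of the one behind the hydra game of Kirby and
Paris \cite{kirby}.

\section{Isolated vertices and small trees}

In this section $f$ is a non-trivial property of $n$-vertex graphs, $n$ is
large, and $s=s(f)\le n$. Put
\[
t=\lfloor\sqrt n\rfloor+1,\qquad k=\lceil n^{1/6}\rceil,\qquad r=tk^2 .
\]
Then $t^2>s$ and $n^{5/6}\le r\le 2n^{5/6}$.

\begin{lemma}\label{lem:trees}
If $G$ has at least $tj^2$ isolated vertices, then placing a tree on $j$ of
them does not change the value of $f$.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=1$ is trivial. Let $T$ be a tree on
$j\ge2$ vertices, and let $T'$ be $T$ with one leaf removed. Place $t$ disjoint
copies of $T'$ on isolated vertices of $G$, one at a time. At least
$tj^2-t(j-1)\ge t(j-1)^2+t$ other isolated vertices remain throughout, so by
induction the value does not change.

Any of the $t$ copies can be completed to $T$ using any of $t$ isolated
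vertices. These $t^2>s$ pairs give isomorphic graphs, so completing one copy
does not change the value. Finally remove the other $t-1$ copies, again by the
induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:isolated}
If $3s\le 2n-3r$, then $f$ accepts a graph with at least $r$ isolated
vertices.
\end{lemma}

\begin{proof}
Among the accepted graphs with the smallest vertex cover, choose $H$ with the
fewest edges. Then $H$ is minimal, so $|H|\le s$. Suppose that $H$ has fewer
than $r$ isolated vertices, and let $K$ be its number of isolated edges. A
component with $m\ge2$ edges has at most $3m/2$ vertices. Hence
$n\le r+2K+\frac32(s-K)$, which gives $K\ge 2n-3s-2r\ge r$.

We now add edges to $H$ and keep it accepted. The whole construction uses
$O(kt)=o(r)$ of the isolated edges, so at least $r/2$ of them always remain.

First form $8k$ paths on four vertices, each by joining two isolated edges.
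At each step at least $\binom{\lceil r/2\rceil}{2}>s$ pairs give isomorphic
graphs, so the value is unchanged. Next extend $4k$ of these to paths on six
vertices, each by joining an end to an isolated edge. At each step at least
$4k\cdot r/2>s$ pairs give isomorphic graphs, so the value is again unchanged.

To \textit{attach a leg} at a vertex is to join it to one end of an isolated
edge; the other end is the \textit{tip}. Attach at most $t$ legs at each end of
each of the $4k$ six-vertex paths, so that the resulting graph $G$ is accepted
and has as many legs as possible. If every one of these paths had an end with
fewer than $t$ legs, there would be at least $4k\cdot r/2>s$ sensitive pairs at
$G$. So some path $c\,a\,x\,y\,b\,c'$ has $t$ legs at both $c$ and $c'$.

In $G-xy$ each of $c$ and $c'$ has $t+1$ legs, and $x,y$ are tips. Joining any
tip at $c$ to any tip at $c'$ gives a graph isomorphic to $G$. Since
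$(t+1)^2>s$, the graph $G-xy$ is accepted.

The $2K$ vertices of the isolated edges of $H$ span a union of tree components
of $G-xy$, two of which have odd order. A tree on $q$ vertices has a vertex
cover of size at most $\lfloor q/2\rfloor$, so these components can be covered
by $K-1$ vertices. The other components are those of $H$. Thus $G-xy$ has a
smaller vertex cover than $H$, a contradiction.
\end{proof}

Suppose that $f$ accepts a graph with at least $r$ isolated vertices. Restrict
$f$ to the graphs in which $r$ fixed vertices are isolated. This gives a
non-trivial property of graphs on the other $N=n-r$ vertices, of sensitivity at
most $s$. By Lemma~\ref{lem:trees} it is $k$-stable. We call it the
\textit{reduced property}.

\section{An order on graphs}

In Sections 4 and 5, and in Theorem~\ref{thm:stable}, $f$ denotes a
non-trivial $k$-stable property of graphs on a set $V$ of $N$ vertices. It
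rejects the empty graph, and $s$ is an integer with $s(f)\le s$. Put
\[
B=N+1,\qquad \delta=N/k+2k+1 .
\]

\begin{definition}\rm
Let $F$ be an elimination forest of $G$. Let $d(v)$ be the number of neighbours
of $v$ in $G$ that are ancestors of $v$ in $F$. The \textit{weight} of the
subtree rooted at $v$ is defined recursively by
\[
w(v)=B^{\,d(v)+B\sum_c w(c)},
\]
where $c$ ranges over the children of $v$. The \textit{potential} $\Phi(G,F)$
is the sum of the weights of the roots.
\end{definition}

All weights are powers of $B$. Deleting an edge of $G$ strictly decreases the
potential. The next lemma compares weights and potentials taken from possibly
different graphs and forests on $V$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(a)] A subtree of smaller height has smaller weight.
\item[(b)] Let $F$ and $F'$ be elimination forests of $H$ and $G$, and let $q$
be a vertex. Suppose that $F'$ is obtained from $F$ by removing the subtree of
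$q$, deleting some further vertices that are not ancestors of $q$, and putting
new trees in the place of $q$. Suppose that $d$ does not increase at the
retained vertices, and that each new tree has weight less than the old weight
$w(q)$. Then $\Phi(G,F')<\Phi(H,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $h\ge1$ that subtrees of height less than $h$ are
lighter than subtrees of height at least $h$. A leaf has weight at most
$B^{N-1}$ and any other vertex has weight at least $B^B$, which settles $h=1$.
Now let $v$ have height at most $h$, and let $v'$ have a child $c'$ of height
at least $h$. By induction every child of $v$ has weight at most $w(c')/B$. So
the exponent in $w(v)$ is at most $N-1+Nw(c')<Bw(c')$, and $w(v)<w(v')$.

(b) Consider a subtree of $F$, with root $v$, that is disjoint from the subtree
of $q$. What remains of it in $F'$ has total weight at most $w(v)$. This follows
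by induction on the height, because $w(v)$ is increasing in $d(v)$ and in
$\sum_c w(c)$, and is at least $\sum_c w(c)$. The new trees have total weight
at most $Nw(q)/B<w(q)$. Hence the weight strictly decreases at each ancestor of
$q$, and so does the potential.
\end{proof}

\textbf{The least accepted graph}

\medskip
Fix an accepted graph $H$ and an elimination forest $F$ of $H$ with
$\Phi(H,F)$ as small as possible. Any graph having an elimination forest of
smaller potential is rejected. In particular $H$ is minimal.

Since $H$ has an edge, some leaf of $F$ is not a root. Let $u$ be the parent of
a deepest leaf. We use the following notation.
\begin{itemize}
\item $P$ is the set of ancestors of $u$.
\item $L$ is the set of children of $u$, all of which are leaves of $F$, and
$S=\{u\}\cup L$.
\item $E_S$ is the set of edges of $H$ meeting $S$. They all lie inside
$S\cup P$.
\item $A_y=N_H(y)\cap P$ for $y\in S$.
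\end{itemize}
Every $y\in L$ is adjacent to $u$. Otherwise we could make $y$ a sibling of
$u$, and the potential would decrease by Lemma~\ref{lem:order}.

Call $y\in L$ \textit{pendant} if $A_y=\emptyset$. Let $\lambda$ be the number
of pendant vertices in $L$, and let $\mu=|L|-\lambda$. Fix $x\in L$, and take it
to be pendant if $\lambda\ge1$.

\section{Copying a subtree}

We want to add to $H$ copies of the subtree of $u$ with $x$ left out, and also
many twins of $x$. The property may force us to alter other parts of the graph
as we do so. The following definitions describe what is added exactly and what
is allowed to change.

\begin{definition}\label{def:shadow}\rm
A \textit{shadow} is a set $W\subseteq V\setminus(S\cup P)$, together with a set
$E_W$ of edges, consisting of:
\begin{itemize}
\item at most $k$ \textit{copies of $u$}, each joined to all of $A_u$;
\item for each copy $u'$ of $u$, \textit{copies of some vertices
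$y\in L\setminus\{x\}$}, at most one for each $y$, where the copy of $y$ is
joined to $u'$ and to all of $A_y$;
\item any number of \textit{spare} vertices, each joined to all of $A_x$.
\end{itemize}
\end{definition}

\begin{definition}\rm
A \textit{configuration} for the shadow $W$ is a graph $G=E_S\cup E_W\cup Y$,
where $Y$ is a graph on $V\setminus(S\cup W)$ of the following form. There is a
set $Z\subseteq V\setminus(S\cup P\cup W)$ such that all neighbours of vertices
in $Z$ lie in $P$, and every edge of $Y$ not meeting $Z$ is an edge of $H$.
\end{definition}

Thus $H$ is an accepted configuration for the empty shadow. Every
configuration $G$ has an elimination forest $F_G$, obtained as follows. Delete
$Z\cup W$ from $F$. Put back the vertices of $Z$, the spare vertices and the
copies of $u$ as siblings of $u$. Make each copy of a vertex of $L$ a child of
its copy of $u$.

\begin{lemma}\label{lem:reject}
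If $G$ is a configuration and $e\in E_S$, then $G-e$ is rejected.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:order}(b) to $(G-e,F_G)$ with $q=u$. The edges among the
retained vertices are edges of $H$, so $d$ does not increase there. There are
three kinds of new trees, and each is lighter than the old subtree of $u$. The
tree at $u$ has lost the edge $e$. A tree at a copy of $u$ has no copy of $x$.
The remaining trees are single vertices, and so have smaller height.
\end{proof}

Fix a shadow $W$ that has an accepted configuration, and fix $y\in S$. Call a
vertex outside $S\cup P\cup W$ \textit{ready} if all its neighbours lie in
$A_y$. Among the accepted configurations for $W$, choose $G$ with the most
ready vertices; subject to this, with the most edges at ready vertices; and
subject to this, with the fewest edges. We call such a $G$
\textit{$y$-extremal}.

\begin{lemma}\label{lem:count}
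Let $G$ be $y$-extremal. Let $R$ be its set of ready vertices, and let $J$ be
the set of its edges that do not meet $R\cup W$. Then:
\begin{enumerate}
\item[(a)] every edge of $J$ is sensitive at $G$;
\item[(b)] every non-edge between $R$ and $A_y$ is sensitive at $G$;
\item[(c)] $|J|\ge N+\mu-|W|-|R|-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For edges of $E_S$, part (a) is Lemma~\ref{lem:reject}. Deleting any other edge
of $J$ gives a configuration that has more ready vertices, or has the same ready
vertices, the same edges at them, and fewer edges. So it is rejected. Adding an
edge between $R$ and $A_y$ also gives a configuration, since we may include $R$
in $Z$. It has the same ready vertices and more edges at them. This proves (b).

For (c), let $J'$ be the graph on $V\setminus(R\cup W)$ obtained from $J$ by
removing the $\lambda+\mu$ edges between $u$ and $L$. We count the tree
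components of $J'$. At most $N/k$ have more than $k$ vertices, at most one
contains $u$, and $\lambda$ are the pendant vertices of $L$. Call the remaining
tree components \textit{small}.

Every small component contains a vertex of $P$. Otherwise it would avoid
$S\cup P$, and so it would be a component of $G$. It is not a single vertex,
because an isolated vertex outside $S\cup P\cup W$ is ready. By $k$-stability we
could delete its edges and obtain an accepted configuration with more ready
vertices.

We claim that there are at most $2k$ small components. Suppose that
$Q_1,\dots,Q_{2k+1}$ are small. For each $y'\in S$, the set $A_{y'}$ lies in the
component of $J'$ containing $y'$. So no copy of $u$ has a neighbour in any
$Q_i$. Also, each other vertex of $R\cup W$ has all its neighbours in one
component of $J'$, apart from possibly a copy of $u$. Let $Q_i^+$ consist of
$Q_i$ and the vertices of $R\cup W$ with a neighbour in $Q_i$. The sets $Q_i^+$
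are disjoint, each $Q_i^+\setminus Q_i$ is independent, and every edge of $G$
leaving $Q_i^+$ ends at $u$ or at a copy of $u$.

We build a new elimination forest of $G$. Start with $F_G$ and delete all the
sets $Q_i^+$. Move the copies of $u$ into a path hanging from $u$, and let $u^*$
be its last vertex ($u^*=u$ if there are no copies). Make the remaining vertices
of $L$, and the remaining copies of such vertices, children of $u^*$. Hang each
$Q_i$ from $u^*$ as a path, and make the vertices of $Q_i^+\setminus Q_i$
children of the last vertex of that path.

Let $q$ be the highest vertex of $P$ lying in some $Q_i$, and let $a$ be the
number of vertices of $P$ in the subtree of $q$ in $F$. Since the children of
$u$ are deepest leaves, this subtree has height $a+1$. In the new forest it has
been replaced by trees of height at most $a$. Indeed, a vertex that is not below
$u$ had at most $a+1$ ancestors in the subtree of $q$ in $F_G$, and it has lost
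$q$. A vertex below $u$ has at most
\[
(a-2k-1)+1+k+k=a
\]
ancestors within its new tree: the surviving vertices of $P$, the vertex $u$,
its copies, and one $Q_i$. Outside the subtree of $q$ we have only deleted
vertices, none of them an ancestor of $q$, and $d$ has not increased there. By
Lemma~\ref{lem:order} the new forest has potential less than $\Phi(H,F)$. But
$G$ is accepted. This contradiction proves the claim.

So $J'$ has at most $N/k+1+\lambda+2k=\lambda+\delta$ tree components. Every
other component has at least as many edges as vertices. Therefore
\[
|J|=|J'|+\lambda+\mu\ge (N-|R|-|W|-\lambda-\delta)+\lambda+\mu,
\]
which is (c).
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $W$ has an accepted configuration and $|W|<N+\mu-s-\delta$. Then
$W$ can be enlarged by one vertex, of any prescribed kind allowed by
Definition~\ref{def:shadow}, so that the new shadow has an accepted
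configuration.
\end{lemma}

\begin{proof}
Let $y$ be the vertex to be copied, or let $y=x$ if a spare vertex is wanted.
Take a $y$-extremal configuration $G$, and suppose that no enlargement works.
We show that each ready vertex $z$ lies in a sensitive pair whose other end is
not ready.

If $N_G(z)\ne A_y$, this is Lemma~\ref{lem:count}(b). Suppose that
$N_G(z)=A_y$. If a copy of $u$ or a spare vertex is wanted, then $G$ is already
an accepted configuration for $W\cup\{z\}$, contrary to our assumption. So a
copy of $y\in L$ is wanted, at some copy $u'$ of $u$. Then $G+zu'$ is a
configuration for $W\cup\{z\}$. It must be rejected, so $zu'$ is sensitive.

These $|R|$ pairs are distinct and are not in $J$. By Lemma~\ref{lem:count},
\[
s\ge|J|+|R|\ge N+\mu-|W|-\delta,
\]
contrary to the hypothesis.
\end{proof}

The term $\mu$ in this lemma is important. It means that the non-pendant
vertices of $L$ can be copied once without using up any of the $N-s-\delta$
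vertices otherwise at our disposal.

\section{Graph properties have sensitivity at least $(2/3-o(1))n$}

\begin{theorem}\label{thm:stable}
If $f$ is a non-trivial $k$-stable property of $N$-vertex graphs, then
$s(f)\ge\frac23(N-\delta-1)$.
\end{theorem}

When $u$ has very many pendant neighbours there is no room for a disjoint copy
of its subtree. In that case we let $u$ and its copy share neighbours, using
the following lemma.

Let $D$ be a set of vertices and let $u,u'$ be two further vertices. Let
$\varphi$ be a Boolean function of the pairs between $\{u,u'\}$ and $D$,
invariant under permuting $D$ and under exchanging $u$ with $u'$. We describe an
input by a triple $(a,b,c)$. Here $a$ vertices of $D$ are joined only to $u$,
$b$ only to $u'$, and $c$ to both. The first two kinds are the \textit{private}
neighbours of $u$ and of $u'$.

\begin{lemma}\label{lem:tworows}
Let $\beta,\lambda,s$ be integers with $\beta<\lambda\le s<2\beta$, and let
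$|D|=\lambda+\beta$. Suppose that $\varphi(\lambda,\beta,0)=1$ and that
$\varphi(\lambda-1,b,0)=0$ for $0\le b\le\beta$. Then $\varphi$ has sensitivity
greater than $s$.
\end{lemma}

\begin{proof}
Suppose that the sensitivity is at most $s$. Put $c^*=\lambda-1-\beta\ge0$. For
$b\le\beta$ define
\[
G^+_{b,c}=(\lambda-c,\,b,\,c),\qquad G^-_{b,c}=(\lambda-1-c,\,b,\,c).
\]
Call $(b,c)$ \textit{good} if $\varphi(G^+_{b,c})=1$ and
$\varphi(G^-_{b,c})=0$. We make three observations.

\medskip\noindent
(i) \textit{If $(b,c)$ is good and $c\le c^*$, then $\varphi(G^+_{b,c+1})=1$.}

At $G^+_{b,c}$ the $\lambda-c$ edges from $u$ to its private neighbours are
sensitive. The $\lambda-c$ pairs joining $u'$ to these vertices all lead to
$G^+_{b,c+1}$. They cannot be sensitive too, since $2(\lambda-c)>2\beta>s$.

\medskip\noindent
(ii) \textit{If $(b,c)$ and $(b-1,c)$ are good and $c\le c^*$, then all
$\beta+1$ non-edges at $u$ are sensitive at $G^-_{b,c}$.}

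Joining $u$ to an isolated vertex gives $G^+_{b,c}$. Joining it to a private
neighbour of $u'$ gives $G^+_{b-1,c+1}$, which has value $1$ by (i).

\medskip\noindent
(iii) \textit{If $(b,c)$ and $(b-1,c)$ are good and $c<c^*$, then $(b,c+1)$ is
good.}

At $G^-_{b,c}$ there are $\lambda-1-c\ge\beta+1$ pairs joining $u'$ to a private
neighbour of $u$. They all lead to $G^-_{b,c+1}$. By (ii) they cannot be
sensitive, since $2(\beta+1)>s$. So $\varphi(G^-_{b,c+1})=0$, and (i) gives the
other condition.

\medskip
The pair $(\beta,0)$ is good by hypothesis. Suppose that $(b,0)$ is good and
$b>2\beta-\lambda$. At $G^+_{b,0}$ the $\lambda$ edges at $u$ are sensitive. The
$b$ edges at $u'$ all lead to $G^+_{b-1,0}$, and they cannot be sensitive since
$\lambda+b>s$. So $(b-1,0)$ is good. Hence $(b,0)$ is good for
$2\beta-\lambda\le b\le\beta$; note that $2\beta-\lambda\ge1$.

By (iii) and induction on $c$, the pair $(b,c)$ is good whenever
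$0\le c\le c^*$ and $2\beta-\lambda+c\le b\le\beta$. In particular
$(\beta,c^*)$ and $(\beta-1,c^*)$ are good. By (ii), there are $\beta+1$
sensitive pairs at $u$ in the input $G^-_{\beta,c^*}=(\beta,\beta,c^*)$. This
input is symmetric in $u$ and $u'$, so there are $\beta+1$ more at $u'$. Since
$2\beta+2>s$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $s=s(f)$ and $\beta=\lfloor s/2\rfloor+1$, so that $2\beta>s$. If the
theorem fails, then
\begin{equation}\label{eq:room}
\beta<N-s-\delta .
\end{equation}
By Lemma~\ref{lem:extend} we can then build, one vertex at a time, a shadow of
any prescribed form with at most $\mu+\beta+1$ vertices, together with an
accepted configuration. We always use exactly one copy $u'$ of $u$.

\medskip\noindent
\textit{Case 1: $\lambda\le1$.} Build a shadow consisting of $u'$, copies of all
of $L\setminus\{x\}$, and $\beta$ spare vertices. Its size is
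$|L|+\beta\le\mu+\beta+1$. Let $G$ be an accepted configuration. By
Lemma~\ref{lem:reject}, $G-xu$ is rejected.

In $G-xu$, the vertex $x$ and the spare vertices all have neighbourhood $A_x$.
Exchanging $u$ with $u'$, and each vertex of $L\setminus\{x\}$ with its copy, is
an automorphism. So joining $u$ or $u'$ to $x$ or to a spare vertex gives a graph
isomorphic to $G$. There are $2(\beta+1)>s$ such pairs, a contradiction.

\medskip\noindent
\textit{Case 2: $2\le\lambda\le\beta$.} Build a shadow consisting of $u'$,
copies of the $\mu$ non-pendant vertices, and copies of $\lambda-2$ pendant
vertices. Its size is $\mu+\lambda-1$. Let $G$ be $x$-extremal. Since
$A_x=\emptyset$, the ready vertices are isolated; let $\rho=|R|$. By
Lemma~\ref{lem:count}(c) and (\ref{eq:room}),
\begin{equation}\label{eq:J}
|J|>s+\beta-\lambda+1-\rho .
\end{equation}
All edges of $J$ are sensitive, so $|J|\le s$. Hence $\rho+\lambda-1>\beta$, and
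in particular $\rho\ge1$.

The $\rho$ pairs joining $u'$ to $R$ give isomorphic graphs. They are not
sensitive, because $|J|+\rho>s$ by (\ref{eq:J}). Pick $z\in R$. Then
$G_1=G+zu'$ is an accepted configuration in which all of $L\setminus\{x\}$ has
been copied. By Lemma~\ref{lem:reject}, $G_0=G_1-xu$ is rejected, and as in
Case 1 it has an automorphism exchanging $u$ and $u'$. The $\rho$ vertices of
$(R\setminus\{z\})\cup\{x\}$ are isolated in $G_0$. Joining any of them to $u$
or $u'$ gives a graph isomorphic to $G_1$. This gives $2\rho$ sensitive pairs at
$G_0$.

Now consider $G+xu'$. If it is rejected, then the $\lambda$ pairs joining $u'$
to the pendant vertices of $L$ are sensitive at $G$. So $|J|+\lambda\le s$, and
(\ref{eq:J}) gives $\rho>\beta$. Then $2\rho>s$, a contradiction.

If $G+xu'$ is accepted, then so is the isomorphic graph $G_0+zu$. By symmetry,
the $2(\lambda-1)$ pairs joining $u$ or $u'$ to a pendant neighbour of the other
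are all sensitive at $G_0$. In total $G_0$ has at least
$2(\rho+\lambda-1)>2\beta>s$ sensitive pairs, again a contradiction.

\medskip\noindent
\textit{Case 3: $\lambda>\beta$.} Since $H$ is minimal, $\lambda\le s$. Build a
shadow consisting of $u'$, copies of the $\mu$ non-pendant vertices, and copies
of $\beta$ pendant vertices other than $x$. Its size is $\mu+\beta+1$. Let $G$
be an accepted configuration. Let $D$ consist of the $\lambda$ pendant vertices
of $L$ and the $\beta$ pendant copies. In $G$ these vertices have no neighbours
outside $\{u,u'\}$.

Let $\varphi$ be the restriction of $f$ in which the pairs between $\{u,u'\}$
and $D$ vary and all other pairs are as in $G$. It is invariant under permuting
$D$. It is also invariant under exchanging $u$ and $u'$, because the non-pendant
vertices of $L$ can be exchanged with their copies at the same time.

We have $\varphi(\lambda,\beta,0)=f(G)=1$. For $0\le b\le\beta$, the input
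$(\lambda-1,b,0)$ is obtained by deleting $xu$ from a configuration with $b$
pendant copies. So $\varphi(\lambda-1,b,0)=0$ by Lemma~\ref{lem:reject}.
Lemma~\ref{lem:tworows} now shows that $\varphi$, and hence $f$, has sensitivity
greater than $s$. This final contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large and that $3s(f)\le2n-3r$, since
$r=O(n^{5/6})$. By Lemma~\ref{lem:isolated} the reduced property is defined. It
is a non-trivial $k$-stable property on $N=n-r$ vertices, and
$\delta=O(n^{5/6})$. Theorem~\ref{thm:stable} gives
\[
s(f)\ge\tfrac23(n-r-\delta-1)=\tfrac23n-O(n^{5/6}).
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $s=s(f)\le(1-\varepsilon)n$. Since $r\le2n^{5/6}$, the reduced
property is defined, and we apply Sections 4 and 5 to it. The graph $H$, with
$r$ isolated vertices added, is a minimal accepted graph for $f$. As $u$ is
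adjacent to all of $L$, we have $|L|<\varepsilon^2n/5$.

Let $j=\lceil2/\varepsilon\rceil$. Consider a shadow with $j-1$ copies of $u$,
each carrying copies of all of $L\setminus\{x\}$, and with
$\lceil\varepsilon n/2\rceil$ spare vertices. Its size is
\[
(j-1)|L|+\lceil\varepsilon n/2\rceil\le\tfrac{9}{10}\varepsilon n+1 .
\]
For large $n$ this is less than $N-s-\delta$, and $j-1\le k$. By
Lemma~\ref{lem:extend}, such a shadow can be built with an accepted
configuration $G$. By Lemma~\ref{lem:reject}, $G-xu$ is rejected.

Joining $u$ or any of its copies to any spare vertex turns $G-xu$ into a graph
isomorphic to $G$. So there are at least $j\varepsilon n/2\ge n>s$ sensitive
pairs at $G-xu$, a contradiction.
\end{proof}

\section{Open Problems}

Tur\'an's conjecture is still open, even in the asymptotic form
$s(f)\ge(1-o(1))n$. Our argument falls short of it in two places.
Lemma~\ref{lem:isolated} uses isolated edges, which we can guarantee only below
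$2n/3$. Also, when $u$ has linearly many children, we can afford only one copy
of it. The simplest instance of the second difficulty is the following.

\medskip\noindent
\textbf{Problem:} Suppose that the star with $\lfloor 2n/3\rfloor$ edges is a
minimal accepted graph for $f$. Must $s(f)\ge(1-o(1))n$?
\medskip

Our method relies on the full symmetric group of the vertices, and it says
nothing new about arbitrary transitive groups. Li and Sun \cite{lisun}
conjectured that the cube-root construction of \cite{chakraborty} is optimal for
those. That question also remains open.

\begin{thebibliography}{99}

\bibitem{chakraborty} S.~Chakraborty. On the sensitivity of
cyclically-invariant Boolean functions. \textit{Discrete Math. Theor. Comput.
Sci.} 13(4):51--60, 2011. arXiv:cs/0501026.

\bibitem{cdr} S.~Cook, C.~Dwork and R.~Reischuk. Upper and lower time bounds
for parallel random access machines without simultaneous writes.
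\textit{SIAM J. Comput.} 15(1):87--97, 1986.

\bibitem{gao} Y.~Gao, J.~Mao, X.~Sun and S.~Zuo. On the sensitivity complexity
of bipartite graph properties. \textit{Theoret. Comput. Sci.} 468:83--91, 2013.

\bibitem{huang} H.~Huang. Induced subgraphs of hypercubes and a proof of the
Sensitivity Conjecture. \textit{Ann. of Math.} 190(3):949--955, 2019.

\bibitem{karpas} I.~Karpas. Lower bounds for sensitivity of graph properties.
arXiv:1609.05320, 2016.

\bibitem{kirby} L.~Kirby and J.~Paris. Accessible independence results for
Peano arithmetic. \textit{Bull. London Math. Soc.} 14(4):285--293, 1982.

\bibitem{lisun} Q.~Li and X.~Sun. On the sensitivity complexity of $k$-uniform
hypergraph properties. arXiv:1608.06724, 2016.

\bibitem{nesetril} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Tree-depth,
subgraph coloring and homomorphism bounds. \textit{European J. Combin.}
27(6):1022--1041, 2006.

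\bibitem{openai} OpenAI. A superquadratic separation between sensitivity and
block sensitivity. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{sun} X.~Sun. An improved lower bound on the sensitivity complexity of
graph properties. \textit{Theoret. Comput. Sci.} 412(29):3524--3529, 2011.

\bibitem{turan} G.~Tur\'an. The critical complexity of graph properties.
\textit{Inform. Process. Lett.} 18(3):151--153, 1984.

\bibitem{wegener} I.~Wegener. The critical complexity of all (monotone) Boolean
functions and monotone graph properties. \textit{Information and Control}
67:212--222, 1985.

\end{thebibliography}

\end{document}
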